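\documentclass[aps,prl,onecolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Classification and Selection of Bright Solitary Waves in Malignant Gliomas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all bounded solutions of a glioblastoma model with a necrotic core that emerge from healthy tissue in the remote past, in any dimension and for all parameters that make healthy tissue linearly unstable. Although the model has no comparison principle, these solutions correspond one-to-one to the finite measures on a closed ball, and the evolution acts linearly on the measures. It follows that there is exactly one bright solitary wave for each speed at or above an explicit minimum, and that head-on collisions end in annihilation. We prove that every smooth bounded initial tumor resolves into these solutions, and we give a necessary and sufficient condition for it to approach the wave of a given speed.
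\end{abstract}

\maketitle

\emph{Introduction.-} For an integrable wave equation one can list the multi-soliton states, compute the outcome of each collision, and read off from the initial data which solitons will appear~\cite{Scott}. Dissipative media also carry solitary waves, but such a complete description is rarely available for them. A case of medical interest is glioblastoma, in which a rim of proliferating cells advances into the brain and leaves dead tissue behind. P\'erez-Garc\'{\i}a \emph{et al.}~\cite{PG} described this rim as a bright solitary wave, or bright soliton, of a system with three compartments. They proved that such waves exist for an equation that approximates the system at high speeds, and they saw a slow wave emerge in one-dimensional simulations. Existence for the exact equation was left open there, and the evidence for attraction was numerical.

Much more is known about the scalar Fisher-Kolmogorov (FK) equation. Bramson found the basin of attraction of each of its fronts on the line~\cite{Bramson}. Hamel and Nadirashvili built solutions defined for all times out of measures on the set of planar fronts~\cite{HN}. Guo, Wang and Zhou recently extended that construction to arbitrary measures at the minimal speed and gave an approximation theorem for general entire solutions~\cite{GWZ}. These works use the comparison principle, which the glioma system lacks. Some epidemic systems recover it after an integration in time~\cite{DG}, but here competition among living tumor cells leaves a memory term that prevents this. For non-monotone systems, the closest results we know are Kreten's construction and local stability analysis of pulses in a model of branching growth~\cite{Kreten}, and the examples of entire solutions in Ref.~\cite{WuWang}.

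In this letter we classify all the states of the exact glioma system that emerge from healthy tissue. From the classification we deduce the solitons, their collisions, and the long time behavior of general initial data. Labeling solutions by measures is an idea of Ref.~\cite{HN}, and replacing the nonlinearity by an absorbing boundary is familiar from the FK equation~\cite{HNRR}. Two estimates take the place of the comparison principle. The time integral of the squared Hellinger distance between any two solutions is a subsolution of the linearized equation, and the dead tissue always creates a spectral gap that forbids a second wave.

\emph{The model.-} The densities $u$, $v$, $w$ of tumor cells, normal cells and necrotic tissue obey~\cite{PG}
\begin{equation}
u_t=D\Delta u+\rho(u_*-u-v-w)u-\alpha u,\qquad v_t=-\mathcal F(u,v,w),\qquad w_t=\mathcal F(u,v,w)+\alpha u
\end{equation}
in $\mathbb R^N$, $N\ge1$, with $\alpha>0$. Healthy tissue, $(u,v,w)=(0,v_*,0)$, is linearly unstable when $r=\rho(u_*-v_*)-\alpha>0$, and we assume this. As noticed in Ref.~\cite{PG}, $\mathcal F$ drops out of the equation for $v+w$. Put $U=\rho u/r$ and $S=\rho(v+w-v_*)/r$, and measure time in units of $1/r$ and length in units of $\sqrt{D/r}$. Then
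\begin{equation}
U_t=\Delta U+(1-U-S)U,\qquad S_t=bU,\qquad b=\alpha/r>0 .
\label{model}
\end{equation}
We consider two classes of nonnegative classical solutions. An \emph{eternal solution} is bounded on $\mathbb R\times\mathbb R^N$ and satisfies $S(t,x)\to0$ as $t\to-\infty$ for each $x$. A \emph{Cauchy solution} starts at $t=0$ from $S=0$ and $U=U_0\ge0$, where $U_0\not\equiv0$ is bounded together with its derivatives up to third order. No decay or symmetry of $U_0$ is required.

\emph{Main results.-} Let $B$ be the open unit ball and $\varphi$ its first Dirichlet eigenfunction, $-\Delta\varphi=j\varphi$, $\varphi(0)=1$, extended by zero. It decreases radially and is comparable to $1-|\lambda|$ in $B$. Let $G(T,x)=(4\pi T)^{-N/2}e^{T-|x|^2/4T}$ be the fundamental solution of the linearized equation $f_t=\Delta f+f$. For negative times $t=-T$ we use the variables $\tau=1/(4T)$, $\lambda=x/(2T)$ and the Appell transform~\cite{Widder}
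\begin{equation}
\hat f(\tau,\lambda)=(4\pi\tau)^{-N/2}e^{(1-|\lambda|^2)/4\tau}f(-T,x),\qquad\text{so that}\qquad \hat f\,d\lambda=G(T,x)f(-T,x)\,dx .
\label{appell}
\end{equation}

\textbf{Theorem 1} (classification). \emph{For every eternal solution the weak limit}
\begin{equation}
\mu=\lim_{\tau\to0}\varphi(\lambda)\,\hat U(\tau,\lambda)\,d\lambda
\label{trace}
\end{equation}
\emph{exists. The map $(U,S)\mapsto\mu$ is a homeomorphism from the eternal solutions, with locally uniform convergence, onto the finite nonnegative measures on $\bar B$, with weak convergence. The translate $(U,S)(t+t_0,x+x_0)$ has the measure}
\begin{equation}
e^{\lambda\cdot x_0+(1+|\lambda|^2)t_0}\,\mu(d\lambda).
\label{cov}
\end{equation}

We write $(U_\mu,S_\mu)$ for the solution with measure $\mu$. The next result says that living tumor cells visit each point in a single burst of bounded duration.

\textbf{Theorem 2} (localization). \emph{For a nonzero solution of either class there are constants $S_*,\gamma,C>0$ such that each $x$ has a unique arrival time $\theta(x)$ with $S(\theta(x),x)=S_*$, and}
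\begin{equation}
U(t,x)\le Ce^{-\gamma|t-\theta(x)|}.
\label{bright}
\end{equation}
\emph{The constants depend only on $N$, $b$ and, for Cauchy solutions, the $C^3$ bound on $U_0$.}

By a soliton we mean a nonzero bounded nonnegative solution $(U,S)=(\Phi,\Sigma)(x\cdot\nu-ct)$ with $|\nu|=1$, $c>0$ and $\Sigma(+\infty)=0$.

\textbf{Theorem 3} (solitons and collisions). \emph{A soliton of speed $c$ exists if and only if $c\ge2$. Its profile $(\Phi_c,\Sigma_c)$ is unique up to translation, and $\Phi_c$ has a single critical point and decays exponentially at both ends. The solitons are the solutions whose measure is a single atom at some $\lambda\ne0$, and $c=|\lambda|+1/|\lambda|$.}

\emph{For $N=1$, let $U_1,U_2$ be solitons of speeds $c_1,c_2$, and let $U$ correspond to the sum of their measures. The following limits are uniform in $x$. If the directions are opposite, then $U-U_1-U_2\to0$ as $t\to-\infty$ and $U\to0$ exponentially as $t\to+\infty$. If the directions agree and $c_1>c_2$, then $U-U_2\to0$ as $t\to-\infty$ and $U-U_1\to0$ as $t\to+\infty$.}

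For a Cauchy solution, let $U_{\rm lin}(t)=G(t)*U_0$ and $\theta_{\rm lin}(x)=\inf\{t\ge N:U_{\rm lin}(t,x)\ge1\}$. We fix the profiles by $\Sigma_c(0)=S_*$.

\textbf{Theorem 4} (resolution and selection). \emph{Every Cauchy solution has the following properties.}

(i) \emph{If $\theta(x_n)\to\infty$, a subsequence of $(U,S)(\theta(x_n)+t,x_n+y)$ converges to $(U_\mu,S_\mu)(t,y)$ for some $\mu\neq0$, uniformly for $t\ge-\theta(x_n)$ and bounded $y$. Moreover $|\theta-\theta_{\rm lin}|\le C\log(2+\theta)$.}

(ii) \emph{Suppose that $\theta_{\rm lin}(x)=\Theta(x)+o(|x|)$ as $|x|\to\infty$, where $\Theta$ is positively homogeneous of degree one and positive for $x\ne0$. If $|x_n|\to\infty$, $x_n/|x_n|\to\nu$ and $\Theta$ is differentiable at $\nu$, the limit in} (i) \emph{is the soliton moving in the direction of $\nabla\Theta(\nu)$ with speed $1/|\nabla\Theta(\nu)|$.}

(iii) \emph{Given $c\geq2$, the convergence}
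\begin{equation}
(U,S)(\theta(x)+t,x+y)-(\Phi_c,\Sigma_c)\Big(\frac{x}{|x|}\cdot y-ct\Big)\longrightarrow0\qquad(|x|\to\infty),
\label{attract}
\end{equation}
\emph{with the same uniformity, holds if and only if $|x|/\theta_{\rm lin}(x)\to c$. In particular it holds with $c=2$ if $U_0\le e^{-|x|+o(|x|)}$, and with $c=\kappa+1/\kappa$ if $U_0=e^{-\kappa|x|+o(|x|)}$, $0<\kappa<1$.}

\emph{Theory.-} Below, $C$ denotes large constants with the dependence stated in Theorem 2. Differential inequalities for time integrals are meant in the sense of distributions. Integrating Eq.~(\ref{model}) from the initial time, $0$ or $-\infty$, gives
\begin{equation}
S_t=\Delta S+S-\tfrac12S^2-b\int^tU^2\,dt'+bU_0 ,
\label{integrated}
\end{equation}
with $U_0=0$ for eternal solutions. The maximum principle yields $U\le\max(1,\sup U_0)$ from Eq.~(\ref{model}), and then $S\le C$ from Eq.~(\ref{integrated}). In particular $\int U\,dt\le C$. Hence $S_t-\Delta S$ is bounded and $S$ is uniformly Lipschitz. Schauder estimates~\cite{LSU} then bound $U_t$, $\nabla U$ and $\nabla^2U$ in H\"older norms, so sequences of translates have locally convergent subsequences.

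The bound on $U_t$ gives $U^2\le U_0^2+CS$, and so $b\int^tU^2dt'\le(U_0+CS^{1/2})S$. Also $U_0(b-S)\ge-CS^{3/2}$, because the left side is negative only when $S>b$. We obtain the first of the inequalities
\begin{equation}
S_t\ge\Delta S+S-C_0S^{3/2},\qquad U(t,x)^2\le C\,S(t+1,x),
\label{super}
\end{equation}
and the second also follows from the bound on $U_t$. We fix $C_0\ge1$, large enough to serve for all eternal solutions as well, and set $S_*=(4C_0)^{-2}$.

Both $f=U$ and $f=S$ satisfy $f_t\ge\Delta f-Cf$, and $f(t,\cdot)\ge f(t,x)/2$ on a ball of radius $f(t,x)/C\le1$ about $x$. Therefore
\begin{equation}
f(t+t',y)\ge C^{-1}f(t,x)^{N+1}e^{-Ct'-|y-x|^2/2}\qquad(t'\ge1).
\label{positive}
\end{equation}
By the strong maximum principle, nonzero solutions have $U>0$ after the initial time, so $S$ increases strictly in $t$.

\emph{Ahead of the rim.-} The function $Ae^{t/2}\varphi\big((\cdot-y)/(2\sqrt j)\big)$ is a subsolution of the first inequality in (\ref{super}) as long as $Ae^{t/2}\le S_*$. Starting it below $S$ by means of (\ref{positive}), we find that $\theta$ is finite and that, for $0<a\le1/2$,
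\begin{equation}
S(t,x)\ge a\quad\Longrightarrow\quad\theta(y)\le t+C\log(1/a)\quad\text{for }|y-x|\le1 .
\label{growth}
\end{equation}
Hence $|\theta(x)-\theta(y)|\le C(1+|x-y|)$, and $S(t,x)\le e^{-(\theta(x)-t)/C}$ for $t\le\theta(x)$. With (\ref{super}), this proves (\ref{bright}) for $t\le\theta(x)$.

We call a translate of a solution \emph{normalized} if $S(0,0)\le S_*$. Its initial time is denoted by $-T_*$, with $T_*=\infty$ for eternal solutions. We claim that, for a constant $K_0$, normalized solutions satisfy
\begin{equation}
(U+S)(-T,x)\le T^{-2}\qquad\text{for }|x|\le2T-K_0\log T,\quad C\le T\le T_* .
\label{cone}
\end{equation}
Suppose that $U+S>T^{-2}$ at $(-T,x)$, with $|x|\le2T$ and $T$ large. By (\ref{super}), $S(1-T,x)\ge T^{-4}/C$. By (\ref{positive}), $S(2-T,y)\ge T^{-k}e^{-|y-x|^2/2}$ with $k=4N+5$. Write $x=-|x|\nu$ with $|\nu|=1$, and put $t'=t+T-2$, $\xi=y-x-(2t'-1)\nu$ and $z=\xi\cdot\nu$. On the moving half-space $z>0$ the function
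\[
\underline S=T^{-k}e^{-t'/T}(1+4t')^{-1-N/2}\,z\,\exp\Big(-z-\frac{|\xi|^2}{1+4t'}\Big)\le T^{-k}
\]
satisfies $\underline S_t-\Delta\underline S-\underline S=-\underline S/T\le-C_0\underline S^{3/2}$. It vanishes at $z=0$ and lies below $S$ at $t'=0$, so it stays below $S$. At $t'=|x|/2$, $y=0$ we have $\xi=\nu$, and hence $S\ge T^{-C}$ there. Now (\ref{growth}) gives $0\le\theta(0)\le2-T+|x|/2+C\log T$, which proves the claim.

By (\ref{cone}), limits of normalized solutions with $T_*\to\infty$ are eternal. In particular the normalized eternal solutions form a compact set.

\emph{The necrotic core.-} Mollifying $\theta$ and adding a constant gives a function $\vartheta$ with $\theta+N\le\vartheta\le\theta+C$ and $|\nabla\vartheta|\le C$. Since $S(\cdot,x)$ rises from $S_*/2$ to $S_*$ in a bounded time, $U(\cdot,x)\ge1/C$ at some instant of $[\theta(x)-C,\theta(x)]$. By (\ref{positive}),
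\begin{equation}
U(t,x)\ge1/C\qquad\text{for }0\le t-\vartheta(x)\le1 .
\label{rim}
\end{equation}
For $L\ge1$ let $g$ be the piecewise linear function supported in $[0,L+1]$ with $g(0)=0$, $g(1)=1$, $g(L+1)=0$. Take $\chi\in C_c^1(\mathbb R^N)$ and $X=\chi(x)g(t-\vartheta(x))$. We multiply the equation for $U$ by $X^2/U$ and use $\int X^2U^{-1}\Delta U\,dx\ge-\int|\nabla X|^2dx$, which follows by integrating by parts and completing the square. This gives
\begin{equation}
\iint\big[(1-S)X^2-|\nabla X|^2\big]\,dx\,dt\le\iint X^2\big[(\log U)_t+U\big]\,dx\,dt .
\label{picone}
\end{equation}
For fixed $x$ we have $\int g^2U\,dt\le C$ and $\int g^2(\log U)_t\,dt=-\int(g^2)'\log U\,dt$. The rising part of $g$ contributes at most $C$ to the last expression, by (\ref{rim}). On the falling part, $-(g^2)'$ is a probability density bounded by $2/L$, so Jensen's inequality bounds its contribution by $\log(2L^{-1}\int U\,dt)\le C-\log L$.

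On the left of (\ref{picone}) we use $\int g^2=(L+1)/3$, $\int gg'=0$, $\int g'^2\le2$, and $S\le S_L(x):=S(\vartheta(x)+L+1,x)$ on the support of $X$. The result is
\[
\frac{L+1}{3}\int\big[(1-S_L)\chi^2-|\nabla\chi|^2\big]dx\le(C-\log L)\int\chi^2dx ,
\]
with $C$ independent of $L$. Fixing $L$ large, we obtain a spectral gap $\gamma_0>0$:
\begin{equation}
\int\big[(1-S_L)\chi^2-|\nabla\chi|^2\big]dx\le-2\gamma_0\int\chi^2dx\qquad\text{for all }\chi\in H^1(\mathbb R^N).
\label{gap}
\end{equation}

We turn the gap into decay with an Agmon weight~\cite{Agmon}. Fix $x_0$ and let $\Psi=\gamma_1[t-\vartheta(x)-(1+\sup|\nabla\vartheta|)|x-x_0|]$, where $\gamma_1>0$ is so small that $\gamma_1+|\nabla\Psi|^2\le\gamma_0$. The quantity $E(t)=\int U^2e^{2\Psi}dx$ is at most $C$ at $t=\vartheta(x_0)$, and
\[
\tfrac12E'=\int\big[(1-U-S+\gamma_1+|\nabla\Psi|^2)U^2e^{2\Psi}-|\nabla(Ue^\Psi)|^2\big]dx\le-\gamma_0E+C .
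\]
Here we used (\ref{gap}) and the fact that $S\ge S_L$ except where $t<\vartheta(x)+L+1$, a set on which $\Psi\le\gamma_1(L+1-|x-x_0|)$. So $E\le C$ for $t\ge\vartheta(x_0)$. Since $U$ is Lipschitz,
\[
U(t,x_0)^{N+2}\le C\int_{|x-x_0|<1}U^2dx\le Ce^{-2\gamma_1(t-\vartheta(x_0))}.
\]
This completes the proof of Theorem 2.

\emph{Remote past limit.-} Direct differentiation shows that $\hat f_\tau-\Delta_\lambda\hat f$ is $4T^2$ times the transform of $f_t-\Delta f-f$. The remote past thus becomes a short time problem for the heat equation, and the cone $|x|<2T$ becomes the ball $B$. We will use Davies' bound~\cite{Davies} for the Dirichlet heat kernel of a ball of radius between $1$ and $2$:
\begin{equation}
p_\tau(\lambda,\lambda')\le C\,d(\lambda)\,d(\lambda')\,\tau^{-1-N/2}e^{-|\lambda-\lambda'|^2/C\tau}\qquad(\tau\le1),
\label{davies}
\end{equation}
where $d$ is the distance to the boundary. Let $\epsilon=\tau^{7/8}$, with $\tau$ small. For a continuous function $0\le f\le C$ and $F=\hat f$ define
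\[
\|F\|=\int\varphi|F|\,d\lambda,\qquad I(\tau)=\tau+\int_{\mathbb R^N}(\varphi+\epsilon)F(\tau,\lambda)\,d\lambda,\qquad Y(\tau)=\sup_{|R-1|\le\epsilon}\int_{|\lambda|=R}F(\tau,\cdot).
\]
For $|\lambda|\ge1+\epsilon$ and times in $[\tau/2,\tau]$, Eq.~(\ref{appell}) gives $F\le C\tau^{-N/2}e^{-(|\lambda|-1)/2\tau}$. Both the supremum and the integral of $F$ over that region are therefore $O(\tau)$. Since $\epsilon\le C\varphi$ for $|\lambda|\le1-\epsilon$,
\begin{equation}
I(\tau)\le C\big[\tau+\|F(\tau)\|+\epsilon^2Y(\tau)\big].
\label{Ibound}
\end{equation}
If also $f_t\le\Delta f+f$, then $F$ is a subsolution of the heat equation. In the ball of radius $1+\epsilon$, $F(\tau)$ is then at most $C\tau$ plus the Dirichlet evolution of $F(\tau/2)$. Integrating (\ref{davies}) over a sphere, on which $d\le2\epsilon$, we get
\begin{equation}
Y(\tau)\le C\epsilon\,\tau^{-3/2}I(\tau/2)=C\tau^{-5/8}I(\tau/2).
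\label{Ybound}
\end{equation}

Now take a normalized solution, put $\tau_*=1/(4T_*)$, and let $F$ be $V=\hat U$. It obeys $V_\tau=\Delta V-QV$ with $0\le Q=4T^2(U+S)\le C\tau^{-2}$. By (\ref{cone}), $Q\le4$ wherever $\zeta:=1-4K_0\tau\log(1/\tau)-|\lambda|^2$ is positive, for $\tau_*\le\tau\le\tau_0$ with $\tau_0$ a small constant. We proceed in three steps.

First we obtain a rough bound. Where $\zeta>0$ we have $|\lambda|^2\ge1/2-\zeta$, and so
\[
(\partial_\tau+\Delta)\zeta^2=8|\lambda|^2+2\zeta(\zeta_\tau-2N)\ge4-C\zeta\log(1/\tau)\ge-C\zeta^2\log^2\tau .
\]
Since $\log^2\tau$ is integrable, Gronwall's inequality gives $\int\zeta_+^2V(\tau)\,d\lambda\le C\int\zeta_+^2V(\tau_0)\,d\lambda\le C$. This controls $V$ where $\zeta\ge\tau$. Where $\zeta<\tau$, the integral of the weight in Eq.~(\ref{appell}) is at most a power of $1/\tau$. Hence, for some constant $K\ge1$,
\begin{equation}
\int_{\mathbb R^N}V(\tau,\lambda)\,d\lambda\le C\tau^{-K}\qquad(\tau_*\le\tau\le\tau_0).
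\label{rough}
\end{equation}

Second, we make the bound uniform. Let $P_\tau$ be the Dirichlet heat semigroup of $B$. In $B$, the function $|V(\tau)-P_{\tau-\sigma}V(\sigma)|$ is a subsolution of the heat equation with source $QV$. It vanishes at $\tau=\sigma$ and equals $V$ on $\partial B$. Testing against $\varphi$ shows that its norm grows at a rate of at most $CY+\int\varphi QV\,d\lambda$. The region $|\lambda|\le1-\epsilon$, where $Q\le4$, contributes at most $4I$ to the last integral, and the remaining layer contributes at most $C\tau^{-2}\epsilon^2Y$. By (\ref{Ybound}), for $2\tau_*\le\sigma<\tau\le\tau_0$,
\begin{equation}
\|V(\tau)-P_{\tau-\sigma}V(\sigma)\|\le C\int_\sigma^\tau s^{-7/8}\big[I(s)+I(s/2)\big]ds .
\label{duhamel}
\end{equation}
Let $A(\sigma)$ be the supremum of $I$ over $[\sigma,\tau_1]$, where $\tau_1\le\tau_0$. Because $\|P_sF\|=e^{-js}\|F\|$ for $F\ge0$, Eq.~(\ref{duhamel}) at $\tau=\tau_1$ and Eqs.~(\ref{Ibound})--(\ref{rough}) give
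\[
A(\sigma)\le C\tau_1^{-K}+C\tau_1^{1/8}A(\sigma/2)\qquad(\sigma\ge2\tau_*).
\]
Fix $\tau_1$ so that $C\tau_1^{1/8}\le4^{-K}$. For $\sigma\ge\sqrt{\tau_*}$ we may iterate $m=\lfloor\log_2(1/\sigma)\rfloor$ times. By (\ref{rough}) the remainder is at most $4^{-Km}C\sigma^{-2K}\le C$. Thus
\begin{equation}
I(\sigma)\le C,\qquad\|V(\tau)-P_{\tau-\sigma}V(\sigma)\|\le C\tau^{1/8}\qquad(2\sqrt{\tau_*}\le\sigma<\tau\le\tau_1).
\label{uniform}
\end{equation}

Third, we pass to the limit, as in Widder's representation of positive temperatures~\cite{Widder}. The kernel $p_\tau$ of $P_\tau$ is smooth up to the boundary and $\varphi$ has a nonzero normal derivative, so $p_\tau(\lambda,\lambda')/\varphi(\lambda')$ extends continuously to $\tau>0$, $\lambda,\lambda'\in\bar B$. For a finite measure $\mu$ on $\bar B$ put
\[
h_\mu(\tau,\lambda)=\int\frac{p_\tau(\lambda,\lambda')}{\varphi(\lambda')}\,\mu(d\lambda').
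\]
The density $\varphi(\lambda)p_\tau(\lambda,\lambda')/\varphi(\lambda')$ has mass $e^{-j\tau}$ and, by (\ref{davies}), concentrates at $\lambda'$ as $\tau\to0$, uniformly in $\lambda'$. Therefore $\varphi h_\mu(\tau)\,d\lambda\to\mu$.

For a normalized eternal solution $\tau_*=0$, and the measures $\varphi V(\sigma)\,d\lambda$ are bounded as $\sigma\to0$. By (\ref{uniform}), any limit point $\mu$ satisfies
\begin{equation}
\|V(\tau)-h_\mu(\tau)\|\le C\tau^{1/8}\qquad(0<\tau\le\tau_1).
\label{approx}
\end{equation}
Conversely, (\ref{approx}) forces $\varphi V(\tau)\,d\lambda\to\mu$. So the limit (\ref{trace}) exists, its mass is at most $C$, and it is the only measure that satisfies (\ref{approx}).

Finally, for $x=2T\lambda$ with $\lambda$ bounded,
\[
\frac{G(T+t_0,x-x_0)}{G(T,x)}=e^{\lambda\cdot x_0+(1+|\lambda|^2)t_0}+O(\tau),\qquad\frac{x-x_0}{2(T+t_0)}=\lambda+O(\tau).
\]
When (\ref{trace}) is written for a translate and tested against a Lipschitz function, these errors contribute $O(\tau)\int V\,d\lambda=O(\tau/\epsilon)\to0$. This proves (\ref{cov}). Every eternal solution is a translate of a normalized one, so (\ref{trace}) and (\ref{cov}) hold in general.

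\emph{Uniqueness.-} For two eternal solutions $(U,S)$ and $(\tilde U,\tilde S)$ consider
\[
\eta=\big(\sqrt U-\sqrt{\tilde U}\,\big)^2\le|U-\tilde U| ,\qquad H(t,x)=\int_{-\infty}^t\eta\,dt'\le\frac{S+\tilde S}{b}.
\]
The function $\eta$ is convex in $(U,\tilde U)$, with $U\eta_U=\frac12(\eta+U-\tilde U)$ and $\tilde U\eta_{\tilde U}=\frac12(\eta-U+\tilde U)$. Hence
\begin{align}
\eta_t-\Delta\eta-\eta&\le-\tfrac12(U+S+\tilde U+\tilde S)\,\eta-\tfrac12(U-\tilde U)^2-\tfrac12(U-\tilde U)(S-\tilde S)\nonumber\\
&\le-\frac1{4b}\,\partial_t(S-\tilde S)^2 .
\label{hellinger}
\end{align}
This also holds if one solution is zero. The only term without a sign is an exact time derivative, as in Volterra's Lyapunov function for predators and prey~\cite{Volterra}. Integrating from $-\infty$ gives
\begin{equation}
H_t\le\Delta H+H .
\label{Hsub}
\end{equation}

Suppose that the two solutions have the same measure. By (\ref{cov}) we may shift time so that both are normalized. Then $\|V-\tilde V\|\to0$ as $\tau\to0$ by (\ref{approx}), and $\epsilon^2Y\to0$ for each solution by (\ref{Ybound}) and (\ref{uniform}). So (\ref{Ibound}), applied to $f=|U-\tilde U|$, shows that
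\[
\int W(T,x)\,|U-\tilde U|(-T,x)\,dx\to0\quad(T\to\infty),\qquad W=\big[\varphi(x/2T)+(4T)^{-7/8}\big]G(T,x).
\]
For $T'\ge T\ge N+2$ one has $W(T,x)\le e^{-(T'-T)/2}W(T',x)$. Therefore $\int W(T,x)H(-T,x)\,dx\to0$ as well.

Now let $I$ and $Y$ refer to $f=H$, so that $I(\tau)\to0$, and let $I^*(\tau)=\sup_{(0,\tau]}I$. By (\ref{Hsub}), the bound (\ref{Ybound}) applies, and testing against $\varphi$ gives $\|\hat H(\tau)\|\le C\int_0^\tau Y\le C\tau^{3/8}I^*(\tau)$. Then (\ref{Ibound}) yields $I^*\le C\tau+C\tau^{3/8}I^*$, so $I^*\le C\tau$ for small $\tau$. It follows that
\[
\int G(T,x)H(-T,x)\,dx\le I(\tau)/\epsilon\le C\tau^{1/8}\to0\qquad(T\to\infty).
\]
By (\ref{Hsub}) the left side is nondecreasing in $T$, so it vanishes. The two solutions agree for $t<0$, and hence for all $t$.

\emph{Existence and continuity.-} Let a sequence of eternal solutions converge locally uniformly to an eternal solution. After one time shift, the limit and all but finitely many terms are normalized. Their measures are bounded, and any limit point satisfies (\ref{approx}) for the limiting solution, so it is the measure of that solution. The map of Theorem 1 is therefore continuous.

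Next take a finite sum $Z=\sum_iZ_i$, where
\begin{equation}
Z_i=a_i\,e^{\lambda_i\cdot x+(1+|\lambda_i|^2)t},\qquad a_i>0,
\label{modes}
\end{equation}
with all $|\lambda_i|<1$. Solve Eq.~(\ref{model}) from $t=-n$ with data $U=Z/(1+Z)$, $S=0$, whose $C^3$ bounds do not depend on $n$. Then $U\le Z$ and $S\le bZ$, so $(U+S)U\le CZ^{1+\beta}$ for any $\beta\in(0,1)$. For small $\beta$,
\[
(\partial_t-\Delta-1)Z_i^{1+\beta}=\beta\big[1-(1+\beta)|\lambda_i|^2\big]Z_i^{1+\beta}>0 .
\]
The maximum principle gives $0\le Z-U\le M\sum_iZ_i^{1+\beta}\le MZ^{1+\beta}$, with $M$ independent of $n$. A limit as $n\to\infty$ is an eternal solution with the same bounds. Now $\hat Z$ is a sum of heat kernels with masses $a_i$ centered at the $\lambda_i$, and $Z(-T,2T\lambda)\to0$ uniformly for $\lambda$ near these points. So this solution has the measure $\sum_ia_i\varphi(\lambda_i)\delta_{\lambda_i}$. Such measures are weakly dense among the finite nonnegative measures on $\bar B$.

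Lastly, let eternal solutions have measures $\mu_n\to\mu$, and let $t_n$ be their arrival times at the origin ($t_n=+\infty$ for the zero solution). Suppose that $t_n\to-\infty$ along a subsequence. The translates by $t_n$ have $S(0,0)=S_*$, and their measures tend to zero by (\ref{cov}). Compactness and continuity then produce a nonzero solution with zero measure, contradicting uniqueness. So $t_n$ is bounded below and the sequence lies in a compact set. Each of its limit points has the measure $\mu$, and by uniqueness the sequence converges. This proves surjectivity and the continuity of the inverse, and completes Theorem 1.

\emph{Solitary waves.-} A soliton is a nonzero eternal solution that is invariant under all translations with $x_0\cdot\nu=ct_0$. By Theorem 1, this invariance is equivalent to $\lambda\cdot x_0+(1+|\lambda|^2)t_0=0$ on the support of $\mu$ for all such $(t_0,x_0)$, that is, to
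\[
\lambda=-\kappa\nu,\qquad\kappa^2-c\kappa+1=0,\qquad|\kappa|\le1 .
\]
There is no such point for $0<c<2$ and exactly one for $c\ge2$. By (\ref{cov}), changing the mass of the atom translates the wave. Exponential decay of $\Phi$ follows from Theorem 2.

At a critical point of $\Phi$ the equation reads $\Phi''=(\Phi+\Sigma-1)\Phi$. Suppose that $\Phi''(z_1)\ge0$ at such a point. If equality holds, then $\Phi'''(z_1)=\Sigma'\Phi<0$. In either case $\Phi'<0$ just to the left of $z_1$. Since $\Phi(-\infty)=0$, there is a nearest critical point $z_0<z_1$, and $\Phi''(z_0)\le0$. Thus $(\Phi+\Sigma)(z_0)\le1\le(\Phi+\Sigma)(z_1)$, although both $\Phi$ and $\Sigma$ decrease strictly on $(z_0,z_1)$. So every critical point is a nondegenerate maximum, and there is exactly one.

\emph{Collisions.-} Let $Z(t,x)=\int e^{\lambda\cdot x+(1+|\lambda|^2)t}\mu(d\lambda)$ be the mass of the measure (\ref{cov}), with $\mu\neq0$. The eternal solutions with $S(0,0)=S_*$ form a compact set that omits zero, so $|\log Z(\theta(x),x)|\le C$. Since $1\le\partial_t\log Z\le2$, Theorem 2 gives
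\begin{equation}
U_\mu\le C\min(Z,1/Z)^{\gamma/2}.
\label{tau}
\end{equation}
For $\mu=a_1\delta_{\lambda_1}+a_2\delta_{\lambda_2}$, with $Z_i$ as in (\ref{modes}), Theorem 1 shows that
\[
U=\Lambda(Z_1,Z_2),\qquad U_1=\Lambda(Z_1,0),\qquad U_2=\Lambda(0,Z_2),
\]
where $\Lambda(z_1,z_2)=U_{z_1\delta_{\lambda_1}+z_2\delta_{\lambda_2}}(0,0)$. This function is continuous on $[0,\infty)^2$ and vanishes at the origin. By (\ref{tau}) it tends to zero at infinity, so it is uniformly continuous.

Let $N=1$. If $\lambda_1\lambda_2<0$, the product $Z_1^{|\lambda_2|}Z_2^{|\lambda_1|}$ is independent of $x$ and grows exponentially in $t$. As $t\to-\infty$, $\min(Z_1,Z_2)\to0$ uniformly, so $U-U_1-U_2\to0$. As $t\to+\infty$, $\max(Z_1,Z_2)$ grows exponentially, and (\ref{tau}) gives annihilation.

If $\lambda_1\lambda_2>0$, then $Z_2/Z_1^{\lambda_2/\lambda_1}$ is a constant times $e^{-|\lambda_2|(c_1-c_2)t}$. As $t\to+\infty$, $Z_2\to0$ wherever $Z_1$ stays bounded, while both $U$ and $U_1$ are small wherever $Z_1$ is large. Hence $U-U_1\to0$. As $t\to-\infty$ the roles are exchanged. Theorem 3 is proved.

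\emph{Long time limit.-} Take a Cauchy solution and points with $t_n=\theta(x_n)\to\infty$. Its translates $(U_n,S_n)$ by $(t_n,x_n)$ are normalized, with $T_*=t_n$. A subsequence converges to an eternal solution with $S(0,0)=S_*$, whose measure we call $\mu$. The convergence is uniform in time for bounded $y$, by (\ref{bright}) and $S_n=b\int^tU_n\,dt'$.

At the initial time, the measure $m_n=\hat U_n(1/4t_n,\lambda)\,d\lambda$ is the image of $G(t_n,y-x_n)U_0(y)\,dy$ under $\lambda=(y-x_n)/(2t_n)$. Its mass is $U_{\rm lin}(t_n,x_n)$. So (\ref{rough}), which applies to the translate by $(\theta(x),x)$ whenever $\theta(x)$ is large, gives
\begin{equation}
U_{\rm lin}(\theta(x),x)\le C(1+\theta(x))^K\qquad\text{for all }x .
\label{linear}
\end{equation}
On the other hand, $U_{\rm lin}\ge U\ge1/C$ at $t=\vartheta(x)$ by (\ref{rim}), and $\partial_tU_{\rm lin}\ge U_{\rm lin}/2$ for $t\ge N$ by the form of $G$. These facts give $|\theta-\theta_{\rm lin}|\le C\log(2+\theta)$ and prove part (i) of Theorem 4.

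We now locate $\mu$. Let $\sigma_n=t_n^{-1/2}$, the smallest value allowed in (\ref{uniform}). The measures $\varphi\hat U_n(\sigma_n)\,d\lambda$ are bounded and their limit points satisfy (\ref{approx}), so they converge to $\mu$. Also $\hat U_n(\sigma_n)$ lies below the heat evolution of $m_n$ on $\mathbb R^N$ for a time shorter than $\sigma_n$. The mass that this evolution carries farther than a fixed distance $a$ is at most $Ct_n^Ke^{-a^2\sqrt{t_n}/8}\to0$. Consequently
\begin{equation}
\liminf_{n\to\infty}m_n(O)>0\qquad\text{for every neighborhood $O$ of a point }\lambda\in\operatorname{supp}\mu .
\label{support}
\end{equation}

Under the hypotheses of (ii), $\theta(x)=\Theta(x)+o(|x|)$ and $x_n/t_n\to\xi_0=\nu/\Theta(\nu)$. For fixed $\xi\ne0$ and $y=x_n+2t_n\lambda$,
\[
\frac1{t_n}\log\frac{G(\theta(t_n\xi),y-t_n\xi)}{G(t_n,y-x_n)}\longrightarrow J(\xi,\lambda)=\Theta(\xi)-\frac{|\xi_0+2\lambda-\xi|^2}{4\Theta(\xi)}-1+|\lambda|^2 ,
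\]
locally uniformly in $\lambda$. Let $\lambda\in\operatorname{supp}\mu$. If $J(\xi,\lambda)$ were positive, (\ref{support}) would make $U_{\rm lin}(\theta(t_n\xi),t_n\xi)$ exponentially large in $t_n$, contradicting (\ref{linear}). So $J(\xi,\lambda)\le0=J(\xi_0,\lambda)$, and the gradient in $\xi$ vanishes at $\xi_0$:
\[
\frac{\lambda}{1+|\lambda|^2}=-\nabla\Theta(\nu).
\]
The left side is injective on $\bar B$, and $\nu\cdot\nabla\Theta(\nu)=\Theta(\nu)>0$. Hence $\mu$ is a single atom and describes the soliton stated in (ii). Its phase is fixed by $S(0,0)=S_*$, so the whole sequence converges.

Taking $\Theta=|x|/c$ proves sufficiency in (iii). Conversely, (\ref{attract}) and the strict monotonicity of $\Sigma_c$ imply $\theta(x+x/|x|)-\theta(x)\to1/c$. Summing along rays gives $|x|/\theta(x)\to c$, and (i) transfers this to $\theta_{\rm lin}$.

It remains to check the two examples, with $\kappa=1$ in the first. For every $0<\kappa'<\kappa$, comparison with plane exponentials bounds $U_{\rm lin}$ by a constant times $e^{-\kappa'|x|+(1+\kappa'^2)t}$. Thus $\limsup|x|/\theta_{\rm lin}\le c=\kappa+1/\kappa$. For the reverse inequality take $t=|x|/c'$ with $c'$ slightly below $c$. In the first example, a fixed ball on which $U_0>0$ contributes $e^{(1-c'^2/4)t+o(t)}$ to $U_{\rm lin}(t,x)$. In the second, the unit ball about $(|x|-2\kappa t)x/|x|$ contributes $e^{\kappa(c-c')t+o(t)}$. Both tend to infinity, which completes the proof of Theorem 4.

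\emph{Conclusions.-} The eternal solutions of the glioma model are labeled by measures on which translations act linearly, and near its rim every Cauchy solution eventually resembles one of them. Any smooth tumor of finite extent, whatever its size or shape, develops the same bright soliton in every direction. In physical units its speed is
\[
c_{\min}=2\sqrt{D\,[\rho(u_*-v_*)-\alpha]}\,,
\]
which is below the FK value $2\sqrt{D\rho u_*}$ and decreases with the death rate. The parameters of Ref.~\cite{PG} give $r=4/15$ day$^{-1}$ and $c_{\min}\approx0.146$ mm/day. The initial profile used there decays at the rate $5$ mm$^{-1}$, which exceeds $\sqrt{r/D}\approx3.65$ mm$^{-1}$, so Theorem 4 proves the attraction seen in those simulations. Our results concern $u$ and $v+w$ and do not depend on $\mathcal F$. They give the limiting profile exactly and the arrival time up to a logarithmic error; we have not estimated the rate of convergence.

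\begin{thebibliography}{99}

\bibitem{Scott} A. C. Scott, \emph{Nonlinear Science: Emergence and Dynamics of Coherent Structures}, Second Edition, Oxford University Press (2003).

\bibitem{PG} V. M. P\'erez-Garc\'{\i}a, G. F. Calvo, J. Belmonte-Beitia, D. Diego and L. P\'erez-Romasanta, Phys. Rev. E \textbf{84}, 021921 (2011); arXiv:1103.1461.

\bibitem{Bramson} M. Bramson, Mem. Amer. Math. Soc. \textbf{44}, no. 285 (1983).

\bibitem{HN} F. Hamel and N. Nadirashvili, Comm. Pure Appl. Math. \textbf{52}, 1255 (1999); Arch. Ration. Mech. Anal. \textbf{157}, 91 (2001).

\bibitem{GWZ} H. Guo, K. Wang and M. Zhou, \emph{The Hamel-Nadirashvili conjecture for the Fisher-KPP equation}, arXiv:2610.27896 (2026).

\bibitem{DG} A. Ducrot and T. Giletti, J. Math. Biol. \textbf{69}, 533 (2014).

\bibitem{Kreten} F. Kreten, \emph{Traveling waves of an FKPP-type model for self-organized growth}, arXiv:2107.06740 (2021); \emph{Convective stability of the critical waves of an FKPP growth process}, arXiv:2305.10228 (2023).

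\bibitem{WuWang} S.-L. Wu and H. Wang, \emph{Front-like entire solutions for monostable reaction-diffusion systems}, arXiv:1207.2557 (2012).

\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, Netw. Heterog. Media \textbf{8}, 275 (2013).

\bibitem{Widder} D. V. Widder, \emph{The Heat Equation}, Academic Press (1975).

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, American Mathematical Society (1968).

\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press (1982).

\bibitem{Davies} E. B. Davies, J. Funct. Anal. \textbf{71}, 88 (1987); for balls in every dimension see also J. Ma{\l}ecki and G. Serafin, \emph{Dirichlet heat kernel for the Laplacian in a ball}, arXiv:1612.01833 (2016).

\bibitem{Volterra} V. Volterra, \emph{Le\c{c}ons sur la th\'eorie math\'ematique de la lutte pour la vie}, Gauthier-Villars (1931).

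\end{thebibliography}
\end{document}
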